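\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gad}{\widehat G_{\mathrm{ad}}}
\newcommand{\Had}{\widehat H_{\mathrm{ad}}}
\newcommand{\Gf}{\widehat G_{\mathrm{f}}}
\newcommand{\Hf}{\widehat H_{\mathrm{f}}}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the finite multiplicity theorems\\
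of Kobayashi and Oshima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the Kobayashi--Oshima criteria for finiteness and uniform
boundedness of multiplicities in induction and restriction for real
semisimple Lie groups. The upper bounds come from perturbing a finite system
of linear equations. Their uniformity comes from tensor products with finite
dimensional representations and the Stone--Weierstrass theorem. We use no
boundary value maps, asymptotic expansions, $\mathcal D$-modules or minimal
$K$-types.
\end{abstract}

\section{Introduction}

This paper concerns two questions about a real semisimple Lie group $G$ and a
subgroup $H$.

1. (Induction) When does every irreducible representation of $G$ occur only
finitely often, or only boundedly often, in the sections of a homogeneous
vector bundle over $G/H$?

2. (Restriction) When is the same true of irreducible representations of $H$
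in the restrictions of those of $G$?

Kobayashi and Oshima \cite{KO} answered both in terms of orbits on flag
varieties. Our purpose is to give a simpler proof of their answer,
Theorems \ref{A}--\ref{D} below.

\medskip

Throughout, $G$ is connected and has finite center, and $H$ is closed and has
finitely many components. We fix a maximal compact subgroup $K$ and a minimal
parabolic subgroup $P$ of $G$. The subscript $c$ denotes complexification,
$G_c$ is a connected complex group with Lie algebra $\f g_c$, and $B$ is a
Borel subgroup of $G_c$. For reductive $H$ we define $P_H$ and $B_H$ likewise.
The relevant conditions are:
\begin{align}
&\text{$H$ has an open orbit in $G/P$.}\tag{HP}\label{HP}\\
&\text{$H_c$ has an open orbit in $G_c/B$.}\tag{HB}\label{HB}\\
&\text{$P_H$ has an open orbit in $G/P$.}\tag{PP}\label{PP}\\
&\text{$B_H$ has an open orbit in $G_c/B$.}\tag{BB}\label{BB}
\end{align}
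We call $(G,H)$ \emph{algebraic} if $G\supset H$ are open subgroups of the
real points of algebraic groups $G_c\supset H_c$ defined over $\R$.

Write $\Gad$ and $\Gf$ for the classes of irreducible admissible
representations (on complete locally convex spaces) and of irreducible finite
dimensional representations. For a finite dimensional representation
$(\tau,V_\tau)$ of $H$, let $C^\infty(G/H;\tau)$ consist of the smooth maps
$f\colon G\to V_\tau$ with $f(gh)=\tau(h)^{-1}f(g)$. For a
$(\f g,K)$-module $V$ put
\[
 c(V,\tau):=\dim\Hom_{\f g,K}(V,C^\infty(G/H;\tau)).
\]
For $\pi\in\Gad$ with underlying $(\f g,K)$-module $\pi_K$, put
$c(\pi,\tau):=c(\pi_K,\tau)$.

\begin{thmalph}[finiteness for induction]\label{A}\leavevmode\par\noindent
{\rm 1)} Under \eqref{HP}, $c(\pi,\tau)$ is finite for all $\pi\in\Gad$ and
$\tau\in\Hf$.

\noindent
{\rm 2)} If $(G,H)$ is algebraic and \eqref{HP} fails, then every algebraic
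representation $\tau\ne0$ of $H$ has $c(\pi,\tau)=\infty$ for some
$\pi\in\Gad$.
\end{thmalph}

\begin{thmalph}[boundedness for induction]\label{B}\leavevmode\par\noindent
{\rm 1)} Under \eqref{HB}, $c(\pi,\tau)\le C\dim\tau$ for all $\pi\in\Gad$
and $\tau\in\Hf$, where $C$ depends only on $G$.

\noindent
{\rm 2)} If $(G,H)$ is algebraic and \eqref{HB} fails, then $c(\pi,\tau)$ is
unbounded as $\pi$ runs over $\Gf$ and $\tau$ over the characters of $H$.
If moreover $H$ is reductive, then $c(\pi,\one)$ is already unbounded.
\end{thmalph}

In the next two theorems $H$ is reductive, and $\Hom_H$ denotes continuous
intertwining operators.

\begin{thmalph}[finiteness for restriction]\label{C}\leavevmode\par\noindent
{\rm 1)} Under \eqref{PP}, $\dim\Hom_H(\pi,\tau)$ is finite on
$\Gad\times\Had$.

\noindent
{\rm 2)} If $(G,H)$ is algebraic and \eqref{PP} fails, then it is infinite
for some $(\pi,\tau)\in\Gad\times\Had$.
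\end{thmalph}

\begin{thmalph}[boundedness for restriction]\label{D}\leavevmode\par\noindent
{\rm 1)} Under \eqref{BB}, $\dim\Hom_H(\pi,\tau)$ is bounded on
$\Gad\times\Had$.

\noindent
{\rm 2)} If $(G,H)$ is algebraic and \eqref{BB} fails, then it is unbounded
on $\Gf\times\Hf$.
\end{thmalph}

Let $\f n$ and $\f u$ be the nilradicals of $\f p$ and $\f b$. The four
statements 1) follow from the estimates
\begin{equation}\label{main}
 \frac{c(V,\tau)}{\dim\tau}\le
 \begin{cases}
  \dim V/\f nV&\text{under \eqref{HP},}\\
  \dim V/\f uV&\text{under \eqref{HB},}
 \end{cases}
\end{equation}
and from the boundedness of $\dim V/\f uV$ for irreducible $V$. The idea
behind \eqref{main} is to evaluate sections at a single point far out in
$G/H$. At such a point the equations of $H$-equivariance contain a small
perturbation of the equations of $\f n$- or $\f u$-invariance. Only finitely
many of these equations matter, and a small perturbation of a finite linear
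system cannot increase the dimension of its solution space.

\begin{remark}[earlier proofs of finiteness]
The proof in \cite{KO} takes hyperfunction boundary values for a system with
regular singularities on a compactification of $G$. Kr\"otz and Schlichtkrull
\cite{KS} bounded the $H$-fixed distribution vectors in terms of $V/\f nV$,
for algebraic $\f h$. They used the local structure theorem, asymptotics of
matrix coefficients and regular singular differential equations. The closest
to our argument is the work of Aizenbud, Gourevitch, Kr\"otz and Liu
\cite{AGKL}. They extended the Casselman--Osborne finiteness theorem
\cite{CO} from $\f n$ to real spherical subalgebras, which already gives
finiteness without asymptotics.

The idea of perturbing the Casselman--Osborne theorem is thus due to
\cite[\S5]{KS} and \cite{AGKL}, and graded modules were used for such
questions by Yamashita \cite{Y}. We add two observations. If a complement to
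$\f nV$ is fixed before perturbing, the quantitative bound follows with no
further work. If the perturbation is allowed a complex direction, the same
proof applies to $\f u$.
\end{remark}

\begin{remark}[earlier proofs of boundedness]
Here the saving is larger. In \cite{KO}, Theorem \ref{B} 1) requires the
boundary value maps, the Borel--Weil theorem, the equivalence of categories
given by translation functors, and Vogan's theory of minimal $K$-types. Later
proofs, in varying generality, rest on holonomic $\mathcal D$-modules
\cite{AGM,Ki,T}. We replace these tools by \eqref{main} and two lemmas which
count weights.
\end{remark}

We take for granted the following basic facts (see \cite[Chapters 3, 4]{W}):
the Harish-Chandra isomorphism; the passage from admissible representations
to $(\f g,K)$-modules; the finite length of admissible $(\f g,K)$-modules
which are finitely generated or have an infinitesimal character; and the
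analyticity of $K$-finite eigenfunctions of the Casimir operator. The further
classical results needed for the statements 2) are listed in
Section \ref{s3}.

Section \ref{s2} contains \eqref{main} and Theorem \ref{A} 1), and
Section \ref{s3} contains Theorem \ref{A} 2). Theorem \ref{B} is proved in
Section \ref{s4}, and Theorems \ref{C} and \ref{D} in Section \ref{s5}. The
Appendix is not needed for these theorems. It shows that the method also
recovers the finer multiplicity bound of \cite{KO}.

\section{An upper bound by perturbation}\label{s2}

Let $P=MAN$ be the Langlands decomposition, with $M\subset K$. Take a Cartan
subalgebra $\f t$ of $\f m$, put $\f j=\f t+\f a$, and choose
$\f b=\f j_c+\f u$ inside $\f p_c$, so that $\f n\subset\f u$. A bar denotes
the opposite parabolic. In this section $V$ is a finitely generated
$(\f g,K)$-module with an infinitesimal character, for instance an
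irreducible one.

\begin{theorem}\label{upper}
Let $\f v=\f n_c$ and assume \eqref{HP}, or let $\f v=\f u$ and assume
\eqref{HB}. Then every finite dimensional representation $\tau$ of $H$
satisfies
\[
 c(V,\tau)\le\dim\tau\cdot\dim V/\f vV<\infty .
\]
\end{theorem}

This contains Theorem \ref{A} 1). For the proof, fix a finite dimensional
$K$-stable subspace $V_0$ generating $V$, and put $V_{k+1}=V_k+\f gV_k$. Then
$\gr V$ is a module over the commutative ring $S(\f g_c)$, generated in
degree $0$. We need the theorem of Casselman and Osborne in its filtered form.

\begin{lemma}\label{CO}
There is $d_0$ such that $V_{k+1}=V_k+\f nV_k$ for all $k\ge d_0$.
\end{lemma}

\begin{proof}
Identify $S(\f g_c)$ with $\C[\f g_c]$ by the Killing form. The module
$\gr V$ is killed by $\f k$. It is also killed by the homogeneous invariants
of positive degree, since these are symbols of central elements of $U(\f g)$.
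As $(\f k+\f n)^\perp=\f a$, the action on $\gr V/\f n\gr V$ factors through
restriction to $\f a_c$. If $X\in\f a_c$ and $\alpha$ is a restricted root,
then $\alpha(X)$ is a zero of $\det(x-\ad X)$, whose non-leading coefficients
are invariants of the above kind. Hence $\alpha^{\dim\f g}$ kills
$\gr V/\f n\gr V$. The roots span $\f a^*$, so this module vanishes in large
degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\f q$ be $\f p_c$ or $\f b$, respectively. The inner automorphisms $g$
of $\f g_c$ with $g\f h_c+\bar{\f q}=\f g_c$ form a nonempty Zariski open
set, which meets the Zariski dense subgroup $\Ad(G)$. After conjugating $H$
in $G$ we may therefore assume $\f h_c+\bar{\f q}=\f g_c$.

Choose $Z=Z'+Z''\in\f a+\sqrt{-1}\,\f t$ such that the eigenvalues of
$\ad Z$ are positive on $\f v$ and nonpositive on $\bar{\f q}$. (For
$\f v=\f n_c$ take $Z''=0$.) Let $\{X_i\}$ be a basis of $\f v$ with
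$[Z,X_i]=c_iX_i$, and pick $Y_i\in\f h_c\cap(X_i+\bar{\f q})$. Then
\[
 X_i(t):=e^{-c_it}e^{t\ad Z}Y_i\longrightarrow X_i\qquad(t\to\infty).
\]

Every $f\in C^\infty(G/H;\tau)$ satisfies
\begin{equation}\label{equiv}
 \bigl((\Ad(g)Y)f\bigr)(g)=\tau(Y)f(g)\qquad(g\in G,\ Y\in\f h_c).
\end{equation}
For $T\in\Hom_{\f g,K}(V,C^\infty(G/H;\tau))$ define
$\eta_t\colon V\to V_\tau$ by
\[
 \eta_t(v):=\bigl(T(e^{-tZ''}v)\bigr)(\exp tZ').
\]
Here $e^{-tZ''}$ makes sense because $\f t$ acts semisimply on $V$. By
\eqref{equiv}, $\eta=\eta_t$ solves
\begin{equation}\label{system}
 \eta(X_i(t)v)=e^{-c_it}\,\tau(Y_i)\,\eta(v)
 \qquad\text{for all $i$ and all $v\in V$.}
\end{equation}

By Lemma \ref{CO}, $V_{d+1}=V_{d_0}+\f vV_d$ for $d\ge d_0$. In particular
$\f vV$ has a complement $Q$ in $V$ with $Q\subset V_{d_0}$. Fix $d\ge d_0$
so large that $V_{d_0}\subset Q+\f vV_d$. Then $V_{d+1}=Q+\f vV_d$, so the
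following two statements hold at $t=\infty$:
\begin{enumerate}
\item[(a)] if $\eta\in\Hom(V_{d+1},V_\tau)$ vanishes on $Q$ and satisfies
 \eqref{system} for $v\in V_d$, then $\eta=0$;
\item[(b)] $V_{d+1}=V_d+\sum_iX_i(t)V_d$.
\end{enumerate}
Each says that a finite matrix has full rank, so both hold for all large $t$.
Fix such a $t$. Reading (b) in $\gr V$ and multiplying by $S(\f g_c)$, we get
$V_{k+1}=V_k+\sum_iX_i(t)V_k$ for every $k\ge d$.

Suppose that $\eta_t|_Q=0$. By (a), $\eta_t$ vanishes on $V_{d+1}$. By
\eqref{system} and induction on $k$, it vanishes on all of $V$. Thus each
analytic function $Tv$ vanishes at $\exp tZ'$ together with all its
derivatives, and $T=0$. Hence $T\mapsto\eta_t|_Q\in\Hom(Q,V_\tau)$ is
injective.
\end{proof}

\begin{remark}
Assume \eqref{HP}, and let $V$ be the largest quotient of
$U(\f g)\otimes_{U(\f k)}\delta$ with a given infinitesimal character, where
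$\delta$ is a $K$-type. Theorem \ref{upper} says that $\delta$ has finite
multiplicity in the corresponding eigenspace of $C^\infty(G/H;\tau)$. That
eigenspace is therefore admissible and of finite length, as in
\cite[Theorem 2.2]{KO}.
\end{remark}

\section{A lower bound by invariant functions}\label{s3}

In this section $(G,H)$ is algebraic. We use three classical theorems.
\begin{itemize}
\item (Rosenlicht \cite{R}) An algebraic group acting on an irreducible
complex variety without an open orbit fixes a nonconstant rational function.
\item (Chevalley, see \cite[\S\S5, 6]{Bo}) Some character $\chi$ of $H_c$,
defined over $\R$, gives an ample line bundle on $G_c/H_c$.
\item (Atiyah \cite{At}) If $f\ge0$ is a nonzero analytic function on a
connected analytic manifold of dimension $n$, then the distribution $f^z$
extends meromorphically from $\re z>0$ to $\C$, with poles of order at most
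$n$.
\end{itemize}
The last one is needed only in the case explained in Remark \ref{gap}.

As in \cite{KO}, we construct intertwining operators as Poisson transforms.
Let $\zeta$ be a finite dimensional representation of $P$. A \emph{kernel of
type} $(\zeta,\tau)$ is a generalized function $D$ on $G$, with values in
$\Hom(V_\zeta,V_\tau)$, such that
\[
 D(pgh)=\tau(h)^{-1}D(g)\zeta(p)^{-1}\qquad(p\in P,\ h\in H).
\]
Let $\Omega$ be the character of $P$ defining densities on $G/P$. The formula
\begin{equation}\label{poisson}
 (T_Du)(x):=\int_{G/P}D(g^{-1})u(xg)
\end{equation}
defines a continuous $G$-map
$T_D\colon C^\infty(G/P;\zeta\otimes\Omega)\to C^\infty(G/H;\tau)$. The values
$(T_Du)(e)$ for $K$-finite $u$ determine $D$.

\begin{theorem}\label{lower}
Suppose that \eqref{HP} fails. For every algebraic $\tau\ne0$ there is
$\zeta$ such that the kernels of type $(\zeta,\tau)$ form an infinite
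dimensional space. For $\tau=\one$ one can take $\zeta=\one$.
\end{theorem}

Theorem \ref{A} 2) follows from this, because principal series have finite
length and $c(\,\cdot\,,\tau)$ is subadditive in short exact sequences.

\begin{proof}
An open $P_c\times H_c$-orbit in $G_c$ would meet $G$ and give \eqref{HP}.
So there is a nonconstant $P_c\times H_c$-invariant rational function $r_0$.
Taking its real or imaginary part, we may assume that it is real on $G$. Put
$r=1/(1+r_0^2)$. The bounded functions $1,r,r^2,\dots$ are kernels of type
$(\one,\one)$, and they are linearly independent on every nonempty open
subset of $G$.

Let $\Gamma(\tau)$ be the space of regular sections over $G_c/H_c$ of the
bundle defined by $\tau$. It is a locally finite $G_c$-module. If it is
nonzero, it contains an irreducible $P$-submodule $V_\zeta$, and
$D_0(g)\colon s\mapsto s(g)$ is a nonzero analytic kernel of type
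$(\zeta,\tau)$. The kernels $r^iD_0$ then prove the theorem.

In general, replace $\chi$ by a high even power. Then $\chi>0$ on $H$, and by
ampleness both $\Gamma(\tau\otimes\chi)$ and
$\Gamma':=\{s\in\Gamma(\chi):rs\in\Gamma(\chi)\}$ are nonzero. The first
space gives a nonzero analytic kernel $D_0$ of some type
$(\zeta,\tau\otimes\chi)$. In the second, take an irreducible $P$-submodule
and a basis $\{s_j\}$ of it, orthonormal for an $M$-invariant inner product.
Put $f=\sum|s_j|^2$. Then $f$ and $rf$ are analytic on $G$, and $f$ has type
$(\theta,\chi^2)$ for a positive character $\theta$ of $P$. Since
$r^if^z=(rf)^if^{z-i}$ for large $\re z$, each polynomial $q\in\C[x]$ gives a
meromorphic family
\[
 D_q(z):=q(r)f^zD_0\qquad\text{of type }
 (\zeta\otimes\theta^z,\ \tau\otimes\chi^{1+2z}),
\]
with poles of order at most $\dim G$.

Let $\mathcal P_n$ be the space of those $q$ for which $(z+\frac12)^nD_q(z)$
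is holomorphic at $z=-\frac12$. Taking the value at that point embeds
$\mathcal P_n/\mathcal P_{n-1}$ in the kernels of type
$(\zeta\otimes\theta^{-1/2},\tau)$. We have $\mathcal P_{\dim G}=\C[x]$, and
restriction to $\{f>0\}$ shows that $\mathcal P_{-1}=0$. So one of these
quotients is infinite dimensional.
\end{proof}

\begin{remark}\label{gap}
The first two paragraphs of the proof are the argument of \cite[\S3]{KO},
with powers of $r$ in place of characteristic functions of invariant open
sets. That argument needs a nonzero $H$-map to $\tau$ from a finite
dimensional $G$-module; compare the hypothesis in \cite[Corollary 6.8]{K}.
Such a map need not exist. For example, take $G=SL(2,\R)^2$, let $H$ be the
upper triangular subgroup of the first factor, and let $\tau$ be its positive
root. The rest of the proof covers such $\tau$ by the familiar device of
leading Laurent coefficients (see, e.g., \cite{GSS}).
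\end{remark}

\section{Uniform boundedness of coinvariants}\label{s4}

By Theorem \ref{upper}, Theorem \ref{B} 1) reduces to a statement which does
not involve $H$.

\begin{proposition}\label{uniform}
The dimension of $V/\f uV$ is bounded as $V$ runs over the irreducible
$(\f g,K)$-modules.
\end{proposition}

Let $W$ be the Weyl group of $(\f g_c,\f j_c)$, and let $\rho$ be half the
sum of the roots in $\f u$. Real parts in $\f j_c^*$ are taken with respect
to the real span of the roots. By the definition of the Harish-Chandra
homomorphism,
\begin{equation}\label{HC}
\begin{gathered}
 \text{if $V$ has infinitesimal character $\lambda$, then}\\
 \text{the generalized weights of $V/\f uV$ lie in $W\lambda+\rho$.}
\end{gathered}
\end{equation}
Let $\mathcal V_R$ be the class of irreducible $(\f g,K)$-modules whose
infinitesimal character satisfies $|\re\lambda|\le R$. Since
$\f n\subset\f u$, the proposition follows from the next two lemmas.

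\begin{lemma}\label{translate}
There is $R$ such that every irreducible $V$ satisfies
$\dim V/\f uV\le\dim V'/\f uV'$ for some $V'\in\mathcal V_R$.
\end{lemma}

\begin{lemma}\label{strip}
For each $R$, the dimension of $V/\f nV$ is bounded on $\mathcal V_R$.
\end{lemma}

The first lemma uses only the elementary part of the Jantzen--Zuckerman
translation principle \cite{Z}. A reduction of this kind is also made in
\cite{KO}.

\begin{proof}[Proof of Lemma \ref{translate}]
We may assume $V\ne\f uV$, and choose $\lambda$ such that
$\Hom_{\f b}(V,\C_{\lambda+\rho})\ne0$. Take a positive system, not
necessarily that of $\f u$, for which $\re\lambda$ is dominant. Write
$\re\lambda=\sum x_i\omega_i$ in its fundamental weights. Let $m$ be the
index of the root lattice in the weight lattice. Put $n_i=0$ if $x_i=0$, and
otherwise let $n_i$ be the largest multiple of $m$ with $n_i<x_i$. Set
$\mu=\sum n_i\omega_i$ and $\lambda'=\lambda-\mu$. Then $\re\lambda'$ is
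dominant of norm at most $R:=m\sum|\omega_i|$, and each simple root
orthogonal to $\re\lambda'$ is orthogonal to $\mu$.

Let $F$ be the irreducible finite dimensional module with extremal weight
$\mu$. It is a $G$-module, as $\mu$ lies in the root lattice. For a weight
$\nu$ of $F$ we claim that
\begin{equation}\label{extreme}
 \lambda'+\nu\in W\lambda\quad\Longrightarrow\quad\nu=\mu .
\end{equation}
Indeed, $\beta=\mu-\nu$ is a sum of simple roots, and
\[
 0=|\re\lambda'+\mu|^2-|\re\lambda'+\nu|^2
  =2\langle\re\lambda',\beta\rangle+(|\mu|^2-|\nu|^2).
\]
Both summands are nonnegative, so both vanish. The first gives
$\langle\mu,\beta\rangle=0$, and the second then gives $\beta=0$.

The coinduced module $J(\xi)=\Hom_{\f b}(U(\f g),\C_{\xi+\rho})$ has
infinitesimal character $\xi$, and $V$ embeds in $J(\lambda)$. Fix a
$\f b$-stable flag in $F$, with quotients $\C_\nu$. It filters
$J(\lambda')\otimes F$ with quotients $J(\lambda'+\nu)$, so by
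\eqref{extreme} $J(\lambda)$ is a direct summand of $J(\lambda')\otimes F$.
We obtain a nonzero $\f g$-map $V\otimes F^*\to J(\lambda')$. Thus the finite
length module $V\otimes F^*$ has a nonzero summand with generalized
infinitesimal character $\lambda'$. Let $V'\in\mathcal V_R$ be an irreducible
submodule of this summand. The adjoint map $V'\otimes F\to V$ is nonzero,
hence onto.

The same flag now filters $V/\f uV$ by quotients of the $\f j$-modules
$(V'/\f uV')\otimes\C_\nu$. By \eqref{HC} and \eqref{extreme}, the
generalized weight space of $V'/\f uV'$ of weight $w\lambda'+\rho$ can
contribute only when $\nu=w\mu$. This weight occurs once in $F$, and the
inequality follows.
\end{proof}

For a finite dimensional $P$-module $E$, let $I(E)$ be the space of
$K$-finite vectors in $C^\infty(G/P;E)$. The functor $I$ is exact, and
$I(E)\otimes F\simeq I(E\otimes F)$ for finite dimensional $G$-modules $F$.
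Frobenius reciprocity reads
\[
 \Hom_K(\delta,I(E))=\Hom_M(\delta,E),\qquad
 \Hom_{\f g,K}(V,I(E))=\Hom_{\f p,M}(V,E).
\]
If $\zeta$ is an irreducible $P$-module with lowest weight $\xi+\rho$, then
$I(\zeta)$ has infinitesimal character $\xi$.

We shall detect all of $V/\f nV$ in a fixed set of $K$-types of $V\otimes F$,
for a large $F$. Twisting by sections of an ample line bundle and then
separating infinitesimal characters is a device borrowed from Beilinson and
Bernstein \cite{BB}.

\begin{proof}[Proof of Lemma \ref{strip}]
Let $V\in\mathcal V_R$ have infinitesimal character $\lambda$, and assume
that the $P$-module $E=V/\f nV$ is nonzero. By \eqref{HC}, its composition
factors have lowest weights in $W\lambda+\rho$. Hence all weights $\beta$ of
$E$ satisfy $|\re\beta|\le R+|\rho|$, and the $M$-types of $E$ lie in a
finite set depending only on $R$. Fix a finite dimensional $K$-module
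$\delta$ containing each $\sigma$ in this set at least $\dim\sigma$ times.
Then $\dim E\le\dim\Hom_M(\delta,E)$.

Let $\omega$ span the line
$\bigwedge^{\dim\f n}\f n\subset\bigwedge^{\dim\f n}\f g$. The stabilizer of
this line is $P$, which acts on it by a real character $\psi$. Put
\[
 F_j:=\{g\mapsto q(g\omega):\ q\text{ a homogeneous polynomial of degree }2j\}
 \subset I(\psi^{-2j}).
\]
The dual of $F_j$ is generated by evaluation at $e$, which is a
$\f b$-eigenvector. So $F_j$ is irreducible, with lowest weight
$\mu_j=-2j\,d\psi$. The quotient map $V\to E$ gives $V\to I(E)$, and
multiplication of functions then gives a homomorphism
\[
 V\otimes F_j\longrightarrow I(E\otimes\psi^{-2j}).
\]
Call its image $V^{(j)}$.

The spaces $F_j|_K$ increase with $j$, as one sees by multiplying $q$ by a
$K$-invariant positive quadratic form. Their union is an algebra of functions
on $K/M$ which contains $1$, separates points and is closed under
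conjugation. By the Stone--Weierstrass theorem it is dense in $C(K/M)$. The
sections coming from $V$ span every fiber of $K\times_ME$. Hence the
increasing union of the $K$-modules $V^{(j)}|_K$ is dense in the continuous
sections of this bundle. It therefore contains each isotypic component, these
being finite dimensional. Consequently
\begin{equation}\label{detect}
 \dim E\le\dim\Hom_M(\delta,E)=\dim\Hom_K(\delta,V^{(j)})
 \qquad\text{for large $j$.}
\end{equation}

It remains to bound the right-hand side independently of $j$ and $V$. Let
$\zeta$ be an irreducible quotient of $E$, so that $\dim\zeta\le\dim\delta$.
Then $V$ embeds in $I(\zeta)$, and $V^{(j)}$ is a subquotient of
$I(\zeta\otimes F_j)$. The latter is filtered by the modules $I(\zeta')$,
where $\zeta'$ runs over the composition factors of $\zeta\otimes F_j$, and
\[
 \dim\Hom_K(\delta,I(\zeta'))=\dim\Hom_M(\delta,\zeta')\le\dim\delta .
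\]
The constituents of $V^{(j)}\subset I(E\otimes\psi^{-2j})$ have infinitesimal
characters in $W\lambda+\mu_j$. So $\zeta'$ contributes to $V^{(j)}$ only if
its lowest weight lies in $W(W\lambda+\mu_j)+\rho$. Whenever such a weight is
written as $\beta+\nu$, with $\beta$ a weight of $\zeta$ and $\nu$ a weight
of $F_j$, taking real parts gives
\[
 |\nu-w\mu_j|\le R':=2R+2|\rho|\qquad\text{for some }w\in W.
\]
The weight multiplicities of $F_j$ are $W$-invariant, and $F_j$ is generated
over $U(\f u)$ by its lowest weight vector. These weights $\nu$ therefore
have total multiplicity at most
\[
 C_R:=\#W\sum_{|\gamma|\le R'}\dim U(\f u)_\gamma<\infty ,
\]
where $U(\f u)_\gamma$ is the weight space of weight $\gamma$. So at most
$C_R\dim\zeta$ of the factors $\zeta'$ contribute, and \eqref{detect} gives
$\dim E\le C_R(\dim\delta)^2$.
\end{proof}

This proves Theorem \ref{B} 1). Part 2) is the following result of Vinberg
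and Kimelfeld \cite{VK}, whose proof we recall.

\begin{lemma}\label{VK}
Let $G_c$ be a connected reductive algebraic group, and let $H_c$ be an
algebraic subgroup with no open orbit in $G_c/B$. Then irreducible
$G_c$-modules occur with unbounded multiplicities in the spaces
$\Gamma(\chi)$, as $\chi$ runs over the characters of $H_c$. If $H_c$ is
reductive, they already do so in $\Gamma(\one)$.
\end{lemma}

\begin{proof}
Take a nonconstant $B$-invariant rational function $r$ on $G_c/H_c$. The
space $\{s\in\Gamma(\chi):rs\in\Gamma(\chi)\}$ is nonzero for a suitable
ample $\chi$. If $H_c$ is reductive, then $G_c/H_c$ is affine and
$\chi=\one$ will do. This space is $B$-stable, so it contains a
$B$-eigenvector $s$. Then $r^is^n$ $(0\le i\le n)$ are linearly independent
highest weight vectors of the same weight in $\Gamma(\chi^n)$.
\end{proof}

\section{Restriction to reductive subgroups}\label{s5}

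As in \cite{KO}, we reduce restriction to induction from a diagonal subgroup.

\begin{proof}[Proof of Theorems \ref{C} 1) and \ref{D} 1)]
Write the identity component of $H$ as $H_0=Z_HH'$, where $Z_H$ is its
connected center and $H'$ is connected semisimple. The center of $H'$ is
finite, because $\Ad(H')$ is linear and $G$ has finite center. Put
\[
 \widetilde G=G\times H',\qquad
 \widetilde H=\{(zh,h):z\in Z_H,\ h\in H'\}.
\]
The map $(g,h)\mapsto gh^{-1}Z_H$ identifies $\widetilde G/\widetilde H$ with
$G/Z_H$, and $\f z_H$ lies in both $\f p_H$ and $\f b_H$. Hence \eqref{PP}
and \eqref{BB} for $(G,H)$ are \eqref{HP} and \eqref{HB} for
$(\widetilde G,\widetilde H)$.

Let $\pi\in\Gad$ and $\tau\in\Had$, and let $K_0$ be a maximal compact
subgroup of $H_0$. The $K_0$-finite continuous linear forms on $V_\tau$ form
an $(\f h,K_0)$-module of finite length, contragredient to that of $\tau$.
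Choose an irreducible submodule $V'$. The group $Z_H$ acts on it by a
character $\varepsilon$, which we regard as a character of $\widetilde H$.
Thus $\pi_K\boxtimes V'$ is an irreducible Harish-Chandra module for
$\widetilde G$. For $\varphi\in\Hom_H(\pi,\tau)$, the formula
\[
 T_\varphi(v\otimes u)(g,h):=\langle u,\varphi(\pi(hg^{-1})v)\rangle
\]
defines a homomorphism
$\pi_K\boxtimes V'\to C^\infty(\widetilde G/\widetilde H;\varepsilon)$.
If $T_\varphi=0$, then $V'$ annihilates the image of $\varphi$. This image is
then not dense, so $\varphi=0$ by the irreducibility of $\tau$. Therefore
\[
 \dim\Hom_H(\pi,\tau)\le c(\pi_K\boxtimes V',\varepsilon).
\]
Now apply Theorem \ref{upper} and Proposition \ref{uniform} to
$(\widetilde G,\widetilde H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} 2)]
Apply Theorem \ref{lower} to the pair $(G,P_H)$ with $\tau=\zeta=\one$, and
restrict the functions \eqref{poisson} to $H$. Their values at $e$ determine
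the kernel, so
\[
 \dim\Hom_H\bigl(C^\infty(G/P;\Omega),C^\infty(H/P_H)\bigr)=\infty .
\]
These two spaces are principal series of $G$ and of $H$. They have finite
filtrations by closed invariant subspaces with irreducible admissible
quotients. By left exactness of $\Hom_H$ in each variable, some pair
$(\pi,\tau)$ of these quotients has $\dim\Hom_H(\pi,\tau)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D} 2)]
Apply Lemma \ref{VK} to $G_c\times(H_c)_0$ and its diagonal subgroup. It
shows that $\dim\Hom_{H_0}(\pi,\tau_0)$ is unbounded for irreducible finite
dimensional $\pi$ and $\tau_0$. This number equals
$\dim\Hom_H(\pi,\operatorname{Ind}_{H_0}^H\tau_0)$, and
$\operatorname{Ind}_{H_0}^H\tau_0$ has length at most $[H:H_0]$.
\end{proof}

\section{Appendix: the refined upper bound}

If we let $t\to\infty$ in Section \ref{s2}, instead of fixing it, we can also
keep track of the group $H\cap\bar P$. Put $L=MA$, and regard $L$-modules as
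modules for $P$ or $\bar P$ on which the unipotent radical acts trivially.

\begin{theorem}\label{refined}
Suppose that $H\bar P$ is open in $G$. Let $V$ be irreducible with
infinitesimal character $\lambda$, and let $W_\lambda$ be the stabilizer of
$\lambda$ in $W$. For every finite dimensional $\tau$,
\begin{align*}
 c(V,\tau)&\le\dim\Hom_{H\cap\bar P}(V/\f nV,\tau)\\
 &\le\#W_\lambda\sum_{\zeta\in\widehat L_{\mathrm f}}
 \dim\Hom_{\f g,K}(V,I(\zeta))\cdot\dim\Hom_{H\cap\bar P}(\zeta,\tau).
\end{align*}
\end{theorem}

This gives \cite[Theorem 2.4]{KO}, written with unnormalized induction. The
factor there is the number of cosets of the Weyl group $W(\f t)$ of $\f m$ in
$\{w\in W:(w\lambda)|_{\f a}=\lambda|_{\f a}\}$, and it depends on the
representative $\lambda$. The representatives arising in the proof there are
the parameters of principal series. They have trivial stabilizer in
$W(\f t)$, so for them that factor is at least $\#W_\lambda$.

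\begin{proof}
Keep the notation of the proof of Theorem \ref{upper}, with $\f v=\f n_c$ and
$a_t=\exp tZ$. Put $\eta_{t,x}(v)=(Tv)(xa_t)$ for $x\in G$, and fix Hilbert
norms $\|\cdot\|_k$ on the spaces $\Hom(V_k,V_\tau)$. By \eqref{equiv},
$\eta_{t,x}$ solves \eqref{system} with $\Ad(x)X_i(t)$ in place of $X_i(t)$.

Lemma \ref{CO} holds for $\Ad(x)\f n$, which is $K$-conjugate to $\f n$. So
for $k\ge d$ the maps
\[
 V_k^{\oplus(1+\dim\f n)}\to V_{k+1},\qquad
 (v_0,(v_i))\mapsto v_0+\sum_i(\Ad(x)X_i(t))v_i,
\]
have uniformly bounded right inverses when $x$ stays in a compact set and $t$
is large. Hence $\|\eta_{t,x}\|_{k+1}\le C\|\eta_{t,x}\|_k$ for such $x$ and
$t$. The derivative of $\eta_{t,x}$ along $\exp(sX)x$ is
$-\eta_{t,x}\circ X$, so the case $k=d$ allows us to apply Gronwall's
inequality along paths from $e$. For each $k$ and each compact set we obtain
\begin{equation}\label{harnack}
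 \|\eta_{t,x}\|_k\le C'\|\eta_{t,e}\|_d
\end{equation}
for $x$ in that set and $t$ large, with $C'$ independent of $x$, $t$ and $T$.

For large $t$, $T\mapsto\|\eta_{t,e}\|_d$ is a Hilbert norm, by the proof of
Theorem \ref{upper}. Choose an orthonormal basis $\{T_{t,j}\}$ for it. By
\eqref{harnack}, the Arzel\`a--Ascoli theorem and a diagonal argument, there
is a sequence $t\to\infty$ along which all the functions
$x\mapsto(T_{t,j}v)(xa_t)$ converge in $C^\infty(G,V_\tau)$. Their limits
$T_jv$ define $(\f g,K)$-homomorphisms $T_j$, and the $c(V,\tau)$ maps
$\phi_j\colon v\mapsto(T_jv)(e)$ are orthonormal on $V_d$.

In the limit, \eqref{system} says that $T_jv$ is right $N$-invariant. So for
$l\in L$ the map $v\mapsto(T_jv)(l)$ factors through $V/\f nV$, and by
$(\f a,M)$-equivariance it equals $\phi_j\circ l^{-1}$. If
$h=l\bar n\in H\cap\bar P$, then $a_tha_t^{-1}\to l$, whence
$(T_jv)(l)=\tau(h)^{-1}(T_jv)(e)$. Thus
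$\phi_j\in\Hom_{H\cap\bar P}(V/\f nV,\tau)$, which proves the first
inequality.

For the second, put $E=V/\f nV$. By Frobenius reciprocity it suffices to show
that $[E:\zeta]\le\#W_\lambda\dim\Hom_L(E,\zeta)$. Write
$\zeta=\sigma\otimes e^\nu$, and let $E'$ be the generalized $\nu$-eigenspace
of $\f a$ in $\Hom_M(\sigma,E)$. It has dimension $[E:\zeta]$, and by
Nakayama's lemma it is generated over $S(\f a_c)$ by $\dim\Hom_L(E,\zeta)$
elements. Let $\f t$ act on $E'$ by the lowest weight of $\sigma$. Then $E'$
is isomorphic to a $\f j$-submodule of $V/\f uV$. After the shift by $\rho$,
it is therefore a module over one local factor of the algebra
\[
 S(\f j_c)\big/\bigl(p-p(\lambda):p\in S(\f j_c)^W\bigr).
\]
This algebra has dimension $\#W$, since $S(\f j_c)$ is free of rank $\#W$
over $S(\f j_c)^W$. Its local factors are indexed by $W\lambda$ and are
permuted transitively by $W$. Each therefore has dimension $\#W_\lambda$.
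\end{proof}

\end{document}
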